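\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hstar}{\HH^*}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\orpr}[2]{\langle#1,#2\rangle}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\let\phi\varphi

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof that a separable continuum need not be an $\Hstar$-image}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dow and Hart showed that, under the Open Colouring Axiom, the \v{C}ech-Stone
compactification of a string of $\sin\frac1x$-curves is not a continuous image
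of the remainder of the half line.
We derive this directly from the axiom, by means of one colouring and the Baire
Category Theorem.
\end{abstract}

\subjclass[2020]{Primary: 54F15. Secondary: 03E65, 54A35, 54D40, 54D65}
\keywords{separable continuum, continuous image, $\Hstar$, $\OCA$}

\maketitle

\section*{Introduction}

The remainder $\Hstar$ of the half line $\HH=[0,\infty)$ is to continua much
what $\omega^*$ is to compact spaces.
Dow and Hart proved in~\cite{DH-universal} that it maps onto every continuum of
weight at most~$\aleph_1$, so that under the Continuum Hypothesis ($\CH$) it
maps onto every separable continuum.
That $\omega^*$ maps onto every separable compact Hausdorff space requires no
extra axiom, but in~\cite{DH-separable} they showed that here the analogy ends.
Their example is the separable continuum~$\beta K$, where $K$~is an infinite
string of $\sin\frac1x$-curves in the plane.

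\begin{maintheorem}[Dow and Hart]
The Open Colouring Axiom \textup{($\OCA$)} implies that there is no continuous
map from $\Hstar$ onto~$\beta K$.
\end{maintheorem}

The proof in~\cite{DH-separable} rests on two substantial consequences
of~$\OCA$.
One, from~\cite{DH-measure}, is that every embedding of $\Pow(\omega)$ into
$\Pow(\omega)/\fin$ is induced by a function when restricted to the subsets of
a suitable infinite set.
The other, from~\cite{DH-images}, is that $\omega^*$ does not map onto
$\bigl(\omega\times(\omega+1)\bigr)^*$.
The first is combined with an analysis of certain subcontinua of~$\beta K$ to
build a map that is forbidden by the second.
General rigidity theorems for maps between remainders have appeared since,
see~\cite{VY}; that work assumes $\MA_{\aleph_1}$ in addition to~$\OCA$, and it
too depends on a lifting theorem.

We prove the same theorem, for the same space and from $\OCA$ alone, without
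any of these results.
At no point do we show that a map is trivial.
The idea is that a surjection makes $\HH$ imitate a path that keeps crossing
the $\sin\frac1x$-curves, and that a single crossing has time for only finitely
many oscillations.
Given a function~$f$, discard the first $f(n)$ arches of the $n$th curve and
count the oscillations that are left in each crossing.
Raising~$f$ lowers these counts, with finitely many exceptions.
One application of $\OCA$ then produces a crossing whose count can be lowered
infinitely many times in succession, which is absurd.

Several ingredients are borrowed.
The space, and the plan of studying the intervals of~$\HH$ that cross it
together with the components of its upper part, come from~\cite{DH-separable}.
Our colouring, along the branches of the binary tree, and the argument that it
has no uncountable homogeneous set are modelled on those of
Veli\v{c}kovi\'c~\cite{Velickovic}; see~\cite{Farah} for a recent use of that
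technique.
Dividing a branch into its left and right turns is the usual way to make a
Luzin gap, as in~\cite{Todorcevic-gaps}.
What we add is the count, and the descent that replaces the lifting theorems.

Section~\ref{sec.prelim} fixes notation and states~$\OCA$.
In Section~\ref{sec.space} we extract the counting functions from a surjection,
and in Section~\ref{sec.OCA} we show that under $\OCA$ no such functions exist.
Section~\ref{sec.remarks} contains two comments on the argument.

\section{Preliminaries}
\label{sec.prelim}

We write $\N=\{1,2,3,\ldots\}$.
`Almost all' means `all but finitely many', and $=^*$ and~$\subseteq^*$ denote
equality and inclusion up to a finite set.

\subsection*{Transferring functions to $\HH$}

Let $Y$ be a Tychonoff space and let $h:\Hstar\to\beta Y$ be a continuous
surjection.
If $\phi:Y\to\R$ is bounded and continuous then, by Tietze's theorem,
$\beta\phi\circ h$ has a continuous extension to~$\beta\HH$.
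We fix one and denote its restriction to~$\HH$ by~$\hat\phi$.
The map~$h$ will be used only through the following observation.

\begin{lemma}\label{lemma.transfer}
The cluster points of
$\langle\hat\phi_1(r),\ldots,\hat\phi_k(r)\rangle$ as $r\to\infty$ are
precisely the points in the closure of the range of
$\langle\phi_1,\ldots,\phi_k\rangle$.
In particular, if $F:\R^k\to\R$ is continuous and
$F(\phi_1,\ldots,\phi_k)=0$ on~$Y$, then
$F(\hat\phi_1,\ldots,\hat\phi_k)$ tends to~$0$ at infinity.
\end{lemma}

\begin{proof}
Both sets are equal to the image of~$\Hstar$ under
$\langle\beta\phi_1\circ h,\ldots,\beta\phi_k\circ h\rangle$.
The second statement holds because the~$\hat\phi_j$ are bounded and
$F$~vanishes at all cluster points.
\end{proof}

\subsection*{The Open Colouring Axiom}

We use Todor\v{c}evi\'c's axiom from~\cite{Todorcevic-book}.
Let $X$ be a separable metrizable space and let $G\subseteq[X]^2$ be open,
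which means that $\{\orpr pq:\{p,q\}\in G\}$ is open in~$X^2$.
Then $\OCA$ asserts that there is an uncountable $U\subseteq X$ with
$[U]^2\subseteq G$, or else $X$~can be covered by sets~$X_m$, for $m\in\omega$,
with $[X_m]^2\cap G=\emptyset$.

\section{The continuum}
\label{sec.space}

\subsection*{The example}

As in~\cite{DH-separable} let
$$
K=\bigcup_{n\in\omega}\Bigl(\bigl(\{n\}\times[-1,1]\bigr)\cup
   \bigl\{\orpr{n+t}{\sin\tfrac\pi t}:0<t\le1\bigr\}\Bigr).
$$
This is a closed and connected subset of the plane, so $\beta K$ is a separable
continuum.
The letters $x$ and~$y$ denote the coordinate functions on~$K$.

Let $P$ be the part of~$K$ where $x\ge1$ and $y>0$.
It is the topological sum of the sets
$P_n=P\cap\bigl([n,n+\frac12)\times\R\bigr)$ for $n\in\N$, and $P_n$~consists
of $\{n\}\times(0,1]$ and the \emph{arches}
$$
W_{n,j}=\bigl\{\orpr{n+t}{\sin\tfrac\pi t}:2j+2<\tfrac1t<2j+3\bigr\}
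\qquad(j\in\omega).
$$
For $A\subseteq\N$ and $f:\N\to\omega$ the following sets are clopen in~$P$:
$$
P_A=\bigcup_{n\in A}P_n,\qquad
W_f=\bigcup_{n\in\N}W_{n,f(n)},\qquad
Q_f=P\setminus\bigcup_{n\in\N}\bigcup_{j<f(n)}W_{n,j}.
$$
If $S$ is clopen in~$P$ then it is clopen in the part of~$K$ where $y>0$, so
the function~$y_S$ that equals~$y$ on~$S$ and $0$~elsewhere is continuous
on~$K$.

For the remainder of this section we assume that there is a continuous
surjection $h:\Hstar\to\beta K$, and we use the notation of
Lemma~\ref{lemma.transfer}.

\subsection*{Peaks}

A \emph{peak} is a component of $\{r\in\HH:\hat y_P(r)>\frac12\}$ on
which $\hat y_P$ takes a value larger than~$\frac34$.
Peaks are bounded intervals, because $0$~is a cluster value of~$\hat y_P$.
A compact interval meets only finitely many peaks, because $\hat y_P$ is
uniformly continuous on it.
For $S$ clopen in~$P$ we let $[S]$ be the set of peaks on which $\hat y_S$
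takes a value larger than~$\frac14$.

\begin{lemma}\label{lemma.peaks}
The set $[\emptyset]$ is finite, and $[S\cap T]=^*[S]\cap[T]$ whenever $S$
and~$T$ are clopen in~$P$.
In particular $S\subseteq T$ implies $[S]\subseteq^*[T]$.
\end{lemma}

\begin{proof}
We have $\min\{y_S,y_P-y_S\}=0$.
So, by Lemma~\ref{lemma.transfer}, if $r$~is large and $\hat y_P(r)>\frac12$
then $\hat y_S(r)<\frac18$ or $\hat y_S(r)>\frac38$.
By connectedness, on almost every peak one of these two inequalities holds
throughout, and it is the second one exactly when the peak is in~$[S]$.
The same goes for~$T$.
It remains to observe that $\hat y_{S\cap T}-\min\{\hat y_S,\hat y_T\}$
and~$\hat y_\emptyset$ tend to~$0$, again by Lemma~\ref{lemma.transfer}.
\end{proof}

\subsection*{Crossings}

The next lemma says that each curve is crossed infinitely often, and that the
crossings cannot skip the arches selected by a function.

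\begin{lemma}\label{lemma.crossings}
There are finite sets of peaks $\Omega_i$, for $i\in\omega$, such that no peak
belongs to infinitely many of them and
\begin{enumerate}
\item[(a)] if $n\in\N$ then $\Omega_i\subseteq[P_n]$ for infinitely many~$i$;
\item[(b)] if $f:\N\to\omega$ then $\Omega_i\cap[W_f]\neq\emptyset$ for almost
           all~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a continuous function $u$ on~$K$ by $u=(-1)^n|y|$ where
$n+\frac12\le x<n+1$ with $n\in\omega$, and $u=0$ elsewhere.
Note that $u=(-1)^n$ where $x=n+\frac23$.

Fix $n\in\N$ and put $\xi=\min\{x,n+1\}$.
Both $0$ and $n+1$ are cluster values of~$\hat\xi$, so there are compact
intervals~$I$, arbitrarily far out in~$\HH$, with
$\hat\xi[I]=[n-\frac13,n+\frac23]$.
The part of~$K$ where $n-\frac12\le x\le n+1$ is compact.
Hence, by Lemma~\ref{lemma.transfer}, every cluster point of
$\langle\hat\xi,\hat u,\hat y_P,\hat y_{P_n}\rangle$ with first coordinate in
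$[n-\frac13,n+\frac23]$ is the value of $\langle x,u,y_P,y_{P_n}\rangle$ at a
point of~$K$.
At such a point $y_P=y_{P_n}$, and $u$~has the values $(-1)^{n-1}$ and~$(-1)^n$
at the two extreme values of~$x$.
Therefore, if $I$~is far enough out,
\begin{enumerate}
\item[(i)] $|\hat y_P-\hat y_{P_n}|<\frac14$ on~$I$, and
\item[(ii)] $\hat u$ takes a value above~$\frac12$ and a value
            below~$-\frac12$ on~$I$.
\end{enumerate}
List $\N$ as $\langle n_i:i\in\omega\rangle$ with every number occurring
infinitely often, choose such an interval $I_i\subseteq[i,\infty)$ for~$n_i$,
and let $\Omega_i$ be the set of peaks that meet~$I_i$.
Then $\Omega_i$ is finite, each peak is in only finitely many~$\Omega_i$, and
(i) gives $\Omega_i\subseteq[P_{n_i}]$.
This proves~(a).

For~(b) let $p_0=0$ and, for $n\in\N$, let $p_n$ be the $x$-coordinate of the
top of the arch~$W_{n,f(n)}$.
Define $s$ on~$K$ by
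$$
s=(-1)^n(1-y_{W_f})\quad\text{where }p_n\le x<p_{n+1}\qquad(n\in\omega).
$$
The sign changes only at the tops, where $1-y_{W_f}=0$, so $s$~is continuous.
It satisfies
$$
u\cdot s=|u|\qquad\text{and}\qquad 1-|s|=y_{W_f}\le y_P.
$$
Apply Lemma~\ref{lemma.transfer} to these relations and let $i$ be large.
The first relation and~(ii) show that $\hat s$ changes sign on~$I_i$, so
$\hat s(r)=0$ for some $r\in I_i$.
The second shows that $\hat y_{W_f}(r)$ and~$\hat y_P(r)$ both
exceed~$\frac34$.
Thus $r$~lies in a peak, and this peak belongs to $\Omega_i\cap[W_f]$.
\end{proof}

\subsection*{Counting peaks}

We can now record all that we need from the surjection.

\begin{proposition}\label{prop.count}
If\/ $\Hstar$ maps onto~$\beta K$ then there are sets $\Phi(A)\subseteq\omega$,
for $A\subseteq\N$, and functions $e_f:\omega\to\omega$, for $f:\N\to\omega$,
such that
\begin{enumerate}
\item if $A\cap B\neq\emptyset$ then $\Phi(A)\cap\Phi(B)$ is infinite;
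\item if $f=g$ on~$A$ then $e_f(i)=e_g(i)$ for almost all $i\in\Phi(A)$;
\item if $f<g$ on~$A$ then $e_f(i)>e_g(i)$ for almost all $i\in\Phi(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
$$
\Phi(A)=\bigl\{i:\Omega_i\subseteq[P_A]\bigr\}
\qquad\text{and}\qquad
e_f(i)=\bigl|\Omega_i\cap[Q_f]\bigr|.
$$
A finite set of peaks is disjoint from almost every~$\Omega_i$, so each
relation given by Lemma~\ref{lemma.peaks} holds without exception
inside~$\Omega_i$, for almost all~$i$.

If $n\in A\cap B$ then $[P_n]\subseteq^*[P_A]\cap[P_B]$, so (1) follows from
Lemma~\ref{lemma.crossings}(a).
If $f=g$ on~$A$ then $Q_f\cap P_A=Q_g\cap P_A$, which gives~(2).
If $f<g$ on~$A$ then $Q_g\cap P_A$ and~$W_f$ are disjoint subsets of~$Q_f$.
So for almost all $i\in\Phi(A)$ the sets $\Omega_i\cap[Q_g]$ and
$\Omega_i\cap[W_f]$ are disjoint subsets of $\Omega_i\cap[Q_f]$, and the second
is nonempty by Lemma~\ref{lemma.crossings}(b).
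This gives~(3).
\end{proof}

\section{One colouring}
\label{sec.OCA}

Together with Proposition~\ref{prop.count} the following result proves the Main
Theorem.

\begin{proposition}[$\OCA$]\label{prop.OCA}
There are no sets $\Phi(A)$ and functions~$e_f$ that satisfy \textup{(1)},
\textup{(2)} and~\textup{(3)}.
\end{proposition}

\begin{proof}
Suppose there are, and identify $\N$ with the binary tree~$2^{<\omega}$.
For $a\in2^\omega$ we divide the branch $B_a=\{a\restr n:n\in\omega\}$ into
$$
L_a=\{a\restr n:a(n)=0\}\quad\text{and}\quad R_a=\{a\restr n:a(n)=1\},
$$
and we put $D_a=\Phi(L_a)\cup\Phi(R_a)$.

\smallskip\noindent\emph{The colouring.}
Give $X=2^\omega\times\omega^\N$ the separable metrizable topology obtained by
identifying $\orpr af$ with the point $\langle a,f,D_a,e_f\rangle$ of
$2^\omega\times\omega^\N\times\Pow(\omega)\times\omega^\omega$.
Let $G$ consist of the pairs $\{\orpr af,\orpr bg\}$ for which
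$$
a\neq b,\qquad f=g\text{ on }B_a\cap B_b,\qquad
e_f(i)\neq e_g(i)\text{ for some }i\in D_a\cap D_b.
$$
If $a\neq b$ then $B_a\cap B_b$ is finite and determined by finite initial
segments of $a$ and~$b$, so $G$~is open.

Assume $U$~is uncountable and $[U]^2\subseteq G$.
The functions $f\restr B_a$, for $\orpr af\in U$, are pairwise compatible and
so have a common extension $\bar f:\N\to\omega$.
By~(2), applied to $L_a$ and~$R_a$, for each $\orpr af\in U$ there is a~$k$
such that $e_f=e_{\bar f}$ on $D_a\setminus k$.
There are two distinct members $\orpr af$ and $\orpr bg$ of~$U$ with the
same~$k$ and with $e_f\restr k=e_g\restr k$.
But then $e_f=e_g$ on $D_a\cap D_b$, so their pair is not in~$G$.

Hence $\OCA$ gives a cover of~$X$ by sets $X_m$, for $m\in\omega$, such that
\begin{equation}\tag{$*$}
\begin{gathered}
\text{if $\orpr af,\orpr bg\in X_m$ with $a\neq b$ and $f=g$ on
      $B_a\cap B_b$,}\\
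\text{then $e_f=e_g$ on $D_a\cap D_b$.}
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Two similar branches.}
Let $f^a$ be the function obtained from~$f$ by adding~$1$ to its values
on~$R_a$.
By (2) and~(3), for every $a$ and~$f$ there are $m$, $m'$ and~$k$ such that
\begin{equation}\tag{$\dagger$}
\begin{gathered}
\orpr af\in X_m,\qquad \orpr a{f^a}\in X_{m'},\\
e_f=e_{f^a}\text{ on }\Phi(L_a)\setminus k,\qquad
e_f>e_{f^a}\text{ on }\Phi(R_a)\setminus k.
\end{gathered}
\end{equation}
Fix~$a$ and apply the Baire Category Theorem to~$\omega^\N$, with its usual
topology.
We obtain $m$, $m'$, $k$, $l$ and $\sigma:2^{<l}\to\omega$ such that the
set~$Z_a$ of those~$f$ that satisfy~$(\dagger)$ with these $m$, $m'$ and~$k$ is
dense in $\{f:\sigma\subseteq f\}$.
There are only countably many possible sequences
$\langle m,m',k,l,\sigma,a\restr l\rangle$, so we can take two distinct points
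$a$ and~$b$ of~$2^\omega$ that yield the same one.

Let $t$ be the last node of $B_a\cap B_b$; we may assume $t\in L_a\cap R_b$.
Since $a\restr l=b\restr l$, the node~$t$ is not in the domain of~$\sigma$.
By~(1) we can fix $i\ge k$ in $\Phi(L_a)\cap\Phi(R_b)$; note that
$i\in D_a\cap D_b$.

\smallskip\noindent\emph{The descent.}
For $v\in\omega$ extend $\sigma$ to a finite function~$\sigma_v$ by giving it
the value~$v$ at~$t$ and the value~$0$ at the nodes below~$t$ where $\sigma$~is
undefined.
Choose $f_v\in Z_a$ and $g_v\in Z_b$ that extend~$\sigma_v$.
Then $f_v=g_v$ on $B_a\cap B_b$.
Also $g_v^b=f_{v+1}^a$ on $B_a\cap B_b$: both have the value $v+1$ at~$t$, and
below~$t$ the sets $R_a$ and~$R_b$ coincide, as do $\sigma_v$
and~$\sigma_{v+1}$.
Using, in turn, $(*)$ for~$X_m$, $(\dagger)$ for~$b$, $(*)$ for~$X_{m'}$ and
$(\dagger)$ for~$a$ we find
$$
e_{f_v}(i)=e_{g_v}(i)>e_{g_v^b}(i)=e_{f_{v+1}^a}(i)=e_{f_{v+1}}(i).
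$$
So $\langle e_{f_v}(i):v\in\omega\rangle$ is a strictly decreasing sequence of
natural numbers, a contradiction.
\end{proof}

\section{Further remarks}
\label{sec.remarks}

\subsection{The direction of the inequality}

If the conclusion of~(3) is changed to $e_f(i)<e_g(i)$ then the three
conditions are easily met: let $i$ range over $\N\times\omega$ and put
$\Phi(A)=A\times\omega$ and $e_f(n,j)=f(n)$.
This is what counting the discarded arches of~$K$ itself would give.
The point of Section~\ref{sec.space} is that a crossing, unlike a
$\sin\frac1x$-curve, has finitely many peaks, so that one can count from the
other end.

\subsection{The use of $\OCA$}

Section~\ref{sec.space} needs no axioms beyond $\mathsf{ZFC}$, and $\OCA$ is
used only to obtain the cover with property~$(*)$.
Some assumption is necessary for Proposition~\ref{prop.OCA}: under $\CH$ the
continuum~$\beta K$ has weight~$\aleph_1$, so it is an $\Hstar$-image
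by~\cite{DH-universal}, and Proposition~\ref{prop.count} provides sets and
functions that satisfy (1), (2) and~(3).

\end{document}
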